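\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\rightsquigarrow}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

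\begin{document}

\title{Global Control of Nematic Liquid Crystal Flow with a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplified Ericksen--Leslie system in two and three dimensions when a magnetic field is the only control. In a bounded domain with no-slip walls, a field supported in an arbitrary open set and a spatially uniform field together bring any velocity exactly to rest in any prescribed time, provided that the initial director omits one axis. On the torus the localized field suffices, and rest can be reached if and only if the director is homotopic to a constant. We also prove approximate controllability to non-constant states in both settings. The main step in a bounded domain is to use a strong uniform field to amplify a small pattern written by the localized one. The elastic stress of the amplified pattern then gives the fluid an arbitrary impulse.
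\end{abstract}

\maketitle

\section{Introduction}

This paper is about steering the system
\begin{equation}\label{EL}
\left\{
\begin{aligned}
\p_t\vv+\vv\cdot\nabla\vv-\Delta\vv+\nabla\pi&=-\dv(\nabla\dd\odot\nabla\dd)-(\nabla\dd)^T\mm,\qquad \dv\vv=0,\\
\p_t\dd+\vv\cdot\nabla\dd-\Delta\dd&=|\nabla\dd|^2\dd+\mm,\\
\mm&=(\HH\cdot\dd)\HH-(\HH\cdot\dd)^2\dd,
\end{aligned}
\right.
\end{equation}
in $Q=\Omega\times(0,T)$ by means of the field $\HH:Q\to\R^3$. Here $n\in\{2,3\}$, and $\Omega$ is either the flat torus $\T^n$ or a bounded connected open subset of $\R^n$ with smooth boundary. In the second case we impose
\begin{equation}\label{BC}
\vv=0,\qquad \p_\nu\dd=0\qquad\text{on }\p\Omega\times(0,T).
\end{equation}

System \eqref{EL} is the simplified Ericksen--Leslie model \cite{LLW} for a nematic liquid crystal with velocity $\vv$, pressure $\pi$ and director $\dd\in\Sp$, placed in a magnetic field. The field exerts the torque $\mm$ on the director. The term $-(\nabla\dd)^T\mm$ agrees, up to a gradient, with the magnetic body force $(\HH\cdot\dd)(\nabla\HH)^T\dd$. It is the term required by the energy law: if $\HH$ does not depend on time, then
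\[
\frac{d}{dt}\,\frac12\int_\Omega\big(|\vv|^2+|\nabla\dd|^2-(\HH\cdot\dd)^2\big)
=-\int_\Omega\big(|\nabla\vv|^2+|\p_t\dd+\vv\cdot\nabla\dd|^2\big).
\]

The ground states are the pairs $(0,\pp)$ with constant $\pp\in\Sp$. Linearization at such a state is of no direct help, since the velocity then obeys the free Stokes equations whatever the field is. Far from the ground states there are two further difficulties. Solutions may blow up in finite time \cite{HLLW,LLWWZ}, and a no-slip wall creates boundary layers in any fast flow. We also note that \eqref{EL} is invariant under simultaneous rotations of $\dd$ and $\HH$, and that a continuous solution cannot change the homotopy class of $\dd$.

The closest earlier work is that of Liu \cite{Liu}, who removes the fluid from \eqref{EL}. He steers directors lying in an open hemisphere to any constant, using a uniform field and a localized one. Jiao and Tai \cite{JT} obtained local results, and a result under the hemisphere condition, for the Landau--Lifshitz--Gilbert equation. The harmonic map heat flow on the circle with a localized force is studied in \cite{CX}, and the prevention of its corotational blow-up in \cite{Xi}. For the coupled system, the works known to us concern optimal control \cite{CRW,La,LWZZ}. Whether a magnetic field can control the flow has, to our knowledge, remained open even near a ground state.

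For the Navier--Stokes equations, global controllability in small time by a localized force is known on the torus \cite{CF,FI}. With no-slip walls the question goes back to J.-L. Lions; see \cite{CMS} for Navier slip conditions and \cite{CMSZ} for a rectangle with an additional small distributed force. A periodic Boussinesq flow is approximately controlled through its temperature in \cite{NR}.

We now state our results. The state space is
\[
X=L^4_\sigma(\Omega)\times W^{1,4}(\Omega;\Sp),
\]
and solutions are continuous curves in $X$. They are unique, and they are strong solutions for $t>0$ (see Section 2). We write $\mathcal N$ for the set of $\dd\in W^{1,4}(\Omega;\Sp)$ that omit an axis, that is,
\begin{equation}\label{axis}
\max_{\overline\Omega}|\dd\cdot\ee|<1\quad\text{for some }\ee\in\Sp .
\end{equation}
This open set contains all maps into an open hemisphere and all planar directors, however twisted.

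\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded domain as above, $\omega\subset\Omega$ a nonempty open set and $T>0$. Let $(\vv_0,\dd_0)\in X$ with $\dd_0\in\mathcal N$, and consider fields
\begin{equation}\label{class}
\HH(x,t)=\mathbf g(t)+\chi_\omega\HH_0(x,t),\qquad \mathbf g\in L^\infty(0,T),\quad \HH_0\in L^\infty(Q).
\end{equation}
\begin{enumerate}
\item[(i)] For every $\pp\in\Sp$ there is such a field for which the solution of \eqref{EL}--\eqref{BC} with data $(\vv_0,\dd_0)$ exists on $[0,T]$ and equals $(0,\pp)$ at time $T$.
\item[(ii)] Every $(\vv_1,\dd_1)\in X$ with $\dd_1\in\mathcal N$ is a limit in $X$ of states reached at time $T$.
\end{enumerate}
\end{theorem}

Without walls, neither the uniform field nor condition \eqref{axis} is needed.

\begin{theorem}\label{thm2}
Let $\Omega=\T^n$, $\omega\subset\T^n$ a nonempty open set, $T>0$ and $(\vv_0,\dd_0)\in X$. Consider fields $\HH=\chi_\omega\HH_0$ with $\HH_0\in L^\infty(Q)$.
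\begin{enumerate}
\item[(i)] A ground state $(0,\pp)$ can be reached exactly at time $T$ if and only if $\dd_0$ is homotopic to a constant.
\item[(ii)] A state $(\vv_1,\dd_1)\in X$ is a limit in $X$ of states reached at time $T$ if and only if $\dd_1$ is homotopic to $\dd_0$.
\end{enumerate}
In particular, for all initial data a field supported in $\omega$ prevents blow-up on $[0,T]$.
\end{theorem}

\begin{remark}
The proofs start from two ideas of \cite{Liu}. A strong uniform field moves the director, with estimates that do not depend on its strength; and an underdetermined algebraic equation turns the localized field into an additive torque. In \cite{Liu} the strong field contracts. We also use it to expand. A tiny pattern can be written throughout $\Omega$ from $\omega$ by linear theory, and the strong field enlarges it almost instantly. This lets us reset the director at will without moving the fluid. Its stress then acts as a distributed control, and no boundary layer has to be analyzed. For Theorem \ref{thm2} and for the final exact step, we solve a second underdetermined equation, which turns a loop of the director in $\omega$ into a prescribed impulse on the fluid.

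Several other ideas are borrowed. Composing motions performed in arbitrarily short time follows \cite{AS}. Large multiplicative controls are combined with additive ones, for scalar equations, in \cite{Kh}. The decomposition of a stress into oscillating gradients is that of Nash \cite{Na}. The transport argument of Section 4 is Coron's return method \cite{Co,CF,FI}. The iteration in Section 2 is modelled on \cite{LR,LTT}; see also \cite{Ma}.
\end{remark}

\begin{remark}
In a bounded domain we do not treat directors that take every direction. Exact controllability to non-constant trajectories is not considered. As in \cite{Liu}, the field is not required to satisfy Maxwell's equations. Since $\mathbf g$ acts on the director everywhere, Theorem \ref{thm1} makes no claim about Lions' problem for the Navier--Stokes equations alone.
\end{remark}

Section 2 converts the field into internal controls and proves local exact controllability. Sections 3 and 4 establish global approximate controllability, in a bounded domain and on the torus respectively. The theorems are deduced in Section 5.

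Vectors are written in bold, $\ee_j$ are the standard basis vectors, and $\chi_\omega$ is the indicator function of $\omega$. We write $\nabla\uu=(\p_ju_i)_{ij}$ and $\nabla\dd\odot\nabla\dd=(\nabla\dd)^T\nabla\dd$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. The Helmholtz projection is $P$, and $L^q_\sigma=PL^q$; on the torus this space contains the constants. Finally, $A$ is the Stokes operator and $e^{t\Delta}$ is the Neumann or periodic heat semigroup.

\section{Conversion of the field into internal controls}

We first fix the notion of solution. Let $E=L^4_\sigma\times W^{1,4}$. The semigroup $S(t)=(e^{-tA},e^{t\Delta})$ is strongly continuous on $E$. For the first factor see \cite{Gi}; for the second, $W^{1,4}$ is the domain of $(1-\Delta)^{1/2}$ in $L^4$ \cite{Se}. The spectral theorem, the boundedness of $(1+A)^{-1/2}P\dv$ on $L^2$ and the embedding $H^{3/4}\subset L^4$ give, for $0<t\le1$,
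\begin{gather}
\|e^{-tA}P\dv F\|_4+\|e^{t\Delta}F\|_{W^{1,4}}\le Ct^{-7/8}\|F\|_2,\label{sg}\\
\|S(t)\|_{L^2\to E}\le Ct^{-1},\qquad \|S'(t)\|_{L^2\to E}\le Ct^{-2}.\label{sg2}
\end{gather}
A solution is a continuous curve in $X$ that satisfies
\begin{equation}\label{mild}
\begin{aligned}
\vv(t)&=e^{-tA}\vv_0-\int_0^te^{-(t-t')A}P\big[\dv(\vv\otimes\vv+\nabla\dd\odot\nabla\dd)+(\nabla\dd)^T\mm\big]dt',\\
\dd(t)&=e^{t\Delta}\dd_0+\int_0^te^{(t-t')\Delta}\big[|\nabla\dd|^2\dd-\vv\cdot\nabla\dd+\mm\big]dt'.
\end{aligned}
\end{equation}
Since $W^{1,4}\subset C(\overline\Omega)$, the terms $\vv\otimes\vv$, $\nabla\dd\odot\nabla\dd$ and $|\nabla\dd|^2\dd-\vv\cdot\nabla\dd+\mm$ are locally Lipschitz from $E$ to $L^2$. The term $(\nabla\dd)^T\mm$ is locally Lipschitz from $E$ to $L^4$.

So, for bounded $\HH$, the contraction principle and the singular Gronwall lemma give the usual facts. There is a unique maximal solution, whose lifespan is bounded below in terms of the norm of the data and $\|\HH\|_\infty$. It continues as long as it stays bounded in $E$, and it depends continuously on the data. The constraint $|\dd|=1$ persists because $|\dd|^2-1$ solves a linear homogeneous parabolic equation. By parabolic regularity the solution is strong for $t>0$. A \emph{free} solution, meaning one with $\HH=0$, is smooth for $t>0$.

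The same theory applies if $\mm$ is replaced by a \emph{torque} $\MM(x,t,\dd)$. By this we mean a field tangent to $\Sp$ and smooth in $\dd$, with bounds uniform in $(x,t)$. The solution also depends continuously on the torque. The next lemma is the algebraic device of \cite{Liu}, written without stereographic coordinates.

\begin{lemma}\label{alg}
Let $(\vv,\dd)$ solve the system with a torque $\MM$ that vanishes for $x\notin\omega$. Then it solves \eqref{EL} with the bounded field $\HH=\chi_\omega(\dd+\MM(x,t,\dd))$.
\end{lemma}

\begin{proof}
We have $\HH\cdot\dd=\chi_\omega$, and therefore $\mm=\chi_\omega(\dd+\MM)-\chi_\omega\dd=\MM$.
\end{proof}

If the director turns quickly along a great circle, with angle $Y$, the leading force on the fluid is $-\p_tY\,\nabla Y$. We show that its time integral can be prescribed although $Y$ returns to zero.

\begin{lemma}\label{loop}
Let $K$ be a compact subset of a Euclidean ball $B\subset\Omega$. For every smooth vector field $\ff$ supported in $K$ there is $Y\in C_c^\infty(B\times(0,1))$ such that
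\[
-P\int_0^1\p_sY\,\nabla Y\,ds=P\ff,\qquad \|Y\|_{C^2}\le C(K,B)\|\ff\|_{C^2}^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume $\ff\ne0$ and put $\sigma=\|\ff\|_{C^2}^{1/2}$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $K$, and set $a_j=f_j/(2\sigma)$ and $b_j=\sigma\chi x_j$. Fix disjoint open intervals $I_1,\dots,I_n\subset(0,1)$ and functions $\alpha_j,\beta_j\in C_c^\infty(I_j)$ with $\int\alpha_j\beta_j'=1$. For $Y=\sum_j(\alpha_j(s)a_j+\beta_j(s)b_j)$ we find
\[
\int_0^1\p_sY\,\nabla Y\,ds=\sum_j(b_j\nabla a_j-a_j\nabla b_j)=\nabla\sum_ja_jb_j-\ff .\qedhere
\]
\end{proof}

We shall use the following spectral inequality. It is proved in \cite{CSL} for the Stokes operator in a bounded domain, and in \cite{BM} for the Neumann and periodic Laplacians. For the Stokes operator on the torus it follows by applying the scalar case to each component.

\begin{prop}\label{spec}
Let $\omega'\subset\Omega$ be nonempty and open. There is $C$ such that, for all $\Lambda\ge1$, every linear combination $w$ of eigenfunctions of $A$, or of $-\Delta$, with eigenvalues at most $\Lambda$ satisfies $\|w\|_2\le e^{C\sqrt\Lambda}\|w\|_{L^2(\omega')}$.
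\end{prop}

These tools give local exact controllability with the localized field alone.

\begin{prop}\label{local}
For all $T>0$ and $\pp\in\Sp$ there is $\eps_0>0$ with the following property. Every state in $X$ with $\|(\vv_0,\dd_0-\pp)\|_E\le\eps_0$ is steered to $(0,\pp)$ at time $T$ by a bounded field supported in $\omega$.
\end{prop}

\begin{proof}
We may assume that $\pp=\ee_3$ and that $\omega$ is a ball. Write $\dd=(\yy,d_3)$ with $\yy\in\R^2$ and $d_3=\sqrt{1-|\yy|^2}$. Given an $\R^2$-valued function $\uu$ supported in $\omega$, we use the torque $\MM=(\uu,-\yy\cdot\uu/d_3)$ as long as $|\yy|\le1/2$. Then
\begin{equation}\label{yeq}
\begin{gathered}
\p_t\yy-\Delta\yy=\uu+|\nabla\dd|^2\yy-\vv\cdot\nabla\yy,\\
(\nabla\dd)^T\MM=(\nabla\yy)^T\uu+d_3^{-2}(\yy\cdot\uu)(\nabla\yy)^T\yy .
\end{gathered}
\end{equation}
Suppose that $\|(\vv_0,\yy_0)\|_E\le\eps$ with $\eps$ small. We shall reduce this bound to $\eps^{6/5}$ in a time of order $1/\log(1/\eps)$.

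\emph{Choice of the control.} Fix $\zeta\in C_c^\infty(\omega)$ with $\zeta\ge0$ and $\zeta=1$ on a smaller ball. Let $\Pi_\Lambda$ be the $L^2$-orthogonal projection onto the eigenfunctions with eigenvalues at most $\Lambda$, for either operator. By Proposition \ref{spec}, the symmetric map $w\mapsto\Pi_\Lambda(\zeta w)$ on the range of $\Pi_\Lambda$ is bounded below by $e^{-2C\sqrt\Lambda}$. On that range, elliptic regularity gives $\|w\|_{C^2}\le C\Lambda^2\|w\|_2$. Hence there are smooth $\ff$ and $\mathbf k$, supported in $\operatorname{supp}\zeta$, with
\begin{equation}\label{kill}
\Pi_\Lambda(\vv_0+P\ff)=0,\qquad\Pi_\Lambda(\yy_0+\mathbf k)=0,\qquad \|\ff\|_{C^2}+\|\mathbf k\|_{C^2}\le e^{C_0\sqrt\Lambda}\eps .
\end{equation}
With $\ell=\log(1/\eps)$, we take
\[
\Lambda=\Big(\frac{\ell}{10C_0}\Big)^2,\quad \kappa=e^{C_0\sqrt\Lambda}\eps=\eps^{9/10},\quad \tau=\frac{2\ell}{\Lambda}=\frac{200C_0^2}{\ell},\quad\delta=\eps^{1/3}.
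\]
For small $\eps$ we have $2\delta\le\tau\le1$. Let $Y$ be given by Lemma \ref{loop}, and put $Z(x,t)=Y(x,t/\delta)$, extended by zero for $t\ge\delta$. We choose
\[
\uu=(\p_tZ-\Delta Z)\ee_1+\delta^{-1}\chi_{(0,\delta)}(t)\,\mathbf k .
\]
This control vanishes for $t>\delta$, and $|\uu|\le C\kappa^{1/2}/\delta=C\eps^{7/60}$.

\emph{The nonlinear error.} Define
\begin{gather*}
\mathcal F=\big(-P(\p_tZ\,\nabla Z),\ \delta^{-1}\chi_{(0,\delta)}\mathbf k\big),\\
(\vv^\sharp,\yy^\sharp)(t)=S(t)(\vv_0,\yy_0)+\int_0^tS(t-t')\mathcal F(t')\,dt'.
\end{gather*}
Then $\int_0^\delta\mathcal F=(P\ff,\mathbf k)$ and $\int_0^\delta\|\mathcal F\|_E\le C\kappa$. In particular $\|(\vv^\sharp,\yy^\sharp)\|_E\le C\kappa$ on $[0,\tau]$.

Let $\rho=(\vv-\vv^\sharp,\ \yy-\yy^\sharp-Z\ee_1)$, so that $\rho(0)=0$. The field $\dv(\nabla Z\otimes\nabla Z)-\Delta Z\,\nabla Z$ is a gradient. Therefore $\rho$ solves the Stokes and heat equations with the sources $-P(\dv R_1+R_2)$ and $R_3$, where
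\begin{gather*}
R_1=\vv\otimes\vv+\nabla\dd\odot\nabla\dd-\nabla Z\otimes\nabla Z,\\
R_2=(\nabla\dd)^T\MM-(\p_tZ-\Delta Z)\nabla Z,\qquad
R_3=|\nabla\dd|^2\yy-\vv\cdot\nabla\yy .
\end{gather*}
As long as $\|\rho\|_E\le\kappa$, we have
\[
\|\yy\|_{W^{1,4}}\le C\kappa^{1/2},\qquad \|\vv\|_4+\|\yy-Z\ee_1\|_{W^{1,4}}+\|\nabla d_3\|_4\le C\kappa .
\]
In view of \eqref{yeq}, this gives
\[
\|R_1\|_2+\|R_3\|_2\le C\kappa^{3/2},\qquad\|R_2\|_4\le C\kappa^{3/2}\delta^{-1}\chi_{(0,\delta)}(t).
\]
By \eqref{sg}, $\|\rho\|_E\le C\kappa^{3/2}$, which is less than $\kappa$ for small $\eps$. So the solution exists on $[0,\tau]$ and obeys these bounds there.

\emph{The final state.} By \eqref{sg2}, the pair $(\vv^\sharp,\yy^\sharp)(\tau)$ differs from $S(\tau)(\vv_0+P\ff,\yy_0+\mathbf k)$ by at most $C\delta\tau^{-2}\kappa$ in $E$. By \eqref{kill} and \eqref{sg2}, the latter has norm at most $C\tau^{-1}e^{-\Lambda\tau/2}\kappa$. Since $Z(\tau)=0$, we obtain for small $\eps$
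\[
\|(\vv,\yy)(\tau)\|_E\le C\big(\eps^{27/20}+\ell^2\eps^{37/30}+\ell\,\eps^{19/10}\big)\le\eps^{6/5}.
\]

We repeat this step with $\eps_j=\eps_0^{(6/5)^j}$, $j\ge0$. The total time is $T_*=1200C_0^2/\log(1/\eps_0)$, which is at most $T$ if $\eps_0$ is small. During the $j$th step $|\MM|\le1$ and $\|(\vv,\yy)\|_E\le C\eps_j^{9/20}$. Thus the field given by Lemma \ref{alg} is bounded, and the solution equals $(0,\pp)$ at time $T_*$. We set $\HH=0$ afterwards.
\end{proof}

\section{Liquid crystal flow under a strong field}

In this section $\Omega$ is a bounded domain and the admissible fields are those of the form \eqref{class}. For $\xi,\xi'\in X$ and $\tau\ge0$ we write $\xi\to_\tau\xi'$ if, for every $\eta>0$, some admissible field steers $\xi$ to within $\eta$ of $\xi'$ in a time at most $\tau+\eta$. We abbreviate $\to_0$ to $\rs$. Two rules will be used throughout.
\begin{enumerate}
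\item[(R1)] If $\xi\to_\tau\xi'$ and $\xi'\to_{\tau'}\xi''$, then $\xi\to_{\tau+\tau'}\xi''$.
\item[(R2)] If $\xi\to_{\tau_k}\xi_k$, with $\tau_k$ converging to $\tau$ and $\xi_k$ converging to $\xi'$, then $\xi\to_\tau\xi'$.
\end{enumerate}
The second is immediate. For the first, choose the field that acts on $\xi'$, and then use continuous dependence on the data for this fixed field. Our aim is the following statement.

\begin{prop}\label{globalwall}
If $\vv_0,\vv_1\in L^4_\sigma$ and $\dd_0,\dd_1\in\mathcal N$, then $(\vv_0,\dd_0)\rs(\vv_1,\dd_1)$.
\end{prop}

We begin with the effect of a strong torque applied for a short time. The lemma also holds on the torus, and its second case will be needed only there.

\begin{lemma}\label{fast}
Let $\MM(x,s,\dd)$, $0\le s\le1$, be one of the following:
\begin{enumerate}
\item[(a)] $h^2\big((\ee\cdot\dd)\ee-(\ee\cdot\dd)^2\dd\big)$, where $h\ge0$ and $\ee\in\Sp$;
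\item[(b)] $\mathbf a(x,s)\times\dd$, where $\mathbf a$ is smooth and vanishes for $x$ outside a compact subset of $\omega$.
\end{enumerate}
Given $(\vv_0,\dd^0)\in X$, define $\dd^s$ by $\p_s\dd^s=\MM(x,s,\dd^s)$. Then
\begin{equation}\label{fasteq}
(\vv_0,\dd^0)\rs\Big(\vv_0-P\int_0^1(\nabla\dd^s)^T\p_s\dd^s\,ds,\ \dd^1\Big).
\end{equation}
In case \emph{(b)} only fields supported in $\omega$ are used.
\end{lemma}

\begin{proof}
Apply the torque $\delta^{-1}\MM(x,t/\delta,\dd)$ for $0\le t\le\delta$. It is produced by $\HH=h\delta^{-1/2}\ee$ in case (a), and by Lemma \ref{alg} in case (b). Let $\Psi(x,s,\cdot)$ be the inverse of the flow of $\MM$ on $\Sp$, extended smoothly to a neighborhood of the sphere. Put $\zz=\Psi(x,t/\delta,\dd)$.

On the sphere $\p_s\Psi+(D_\dd\Psi)\MM=0$, so the terms of order $\delta^{-1}$ cancel in the equation for $\zz$. The chain rule gives
\[
|\p_t\zz-\Delta\zz|\le C(1+|\vv|^2+|\nabla\zz|^2),\qquad|\nabla\dd|\le C(1+|\nabla\zz|),
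\]
with $C$ independent of $\delta$. Also $\p_\nu\zz=0$, because $\Psi$ does not depend on $x$ near $\p\Omega$.

Let $N_1$ and $N_2$ be the suprema of $\|\zz\|_{W^{1,4}}$ and $\|\vv\|_4$ up to some time $t\le\delta$. By \eqref{sg} and \eqref{mild},
\begin{align*}
N_1&\le C\|\dd^0\|_{W^{1,4}}+C\delta^{1/8}(1+N_1^2+N_2^2),\\
N_2&\le C\|\vv_0\|_4+C(1+N_1)+C\delta^{1/8}(1+N_1^2+N_2^2).
\end{align*}
For small $\delta$, a continuity argument shows that the solution exists on $[0,\delta]$ with bounds independent of $\delta$. Hence $\zz(t)=e^{t\Delta}\dd^0+O(\delta^{1/8})$ in $W^{1,4}$. It follows that $\dd(\delta s)\to\dd^s$ in $W^{1,4}$ as $\delta\to0$, uniformly in $s\in[0,1]$. Finally, in $L^4$,
\[
\vv(\delta)=e^{-\delta A}\vv_0-\int_0^1e^{-\delta(1-s)A}P\big[(\nabla\dd(\delta s))^T\MM(\cdot,s,\dd(\delta s))\big]ds+O(\delta^{1/8}).
\]
Strong continuity of $e^{-tA}$ gives \eqref{fasteq}.
\end{proof}

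In case (a) the integrand in \eqref{fasteq} is the gradient of $h^2(\ee\cdot\dd^s)^2/2$, so the velocity does not change. Moreover $\dd^1=G\dd^0/|G\dd^0|$ with $G=I+(e^{h^2}-1)\ee\otimes\ee$. Scalar multiples of $G$ define the same map. Applying this along three orthogonal axes, we get
\begin{equation}\label{proj}
(\vv,\dd)\rs\Big(\vv,\frac{G\dd}{|G\dd|}\Big)\quad\text{for every symmetric positive definite matrix }G .
\end{equation}

For $\ee\in\Sp$, $\bb\in W^{1,4}(\Omega;\Sp)$ with $\bb\cdot\ee=0$, and $\phi\in W^{1,4}(\Omega;\R)$, we set
\[
[\bb,\phi]_\ee=\frac{\bb+\phi\,\ee}{\sqrt{1+\phi^2}} .
\]
These are exactly the directors that omit $\pm\ee$. The next lemma says that their latitude can be changed at will.

\begin{lemma}\label{latitude}
For all $\vv\in L^4_\sigma$ and $\phi,\phi'\in W^{1,4}$ we have $(\vv,[\bb,\phi]_\ee)\rs(\vv,[\bb,\phi']_\ee)$.
\end{lemma}

\begin{proof}
Let $G_\sigma=I+(\sigma-1)\ee\otimes\ee$ for $\sigma>0$. Using $G_\sigma$ in \eqref{proj} replaces $\phi$ by $\sigma\phi$. Letting $\sigma\to0$, we obtain $(\vv,[\bb,\phi]_\ee)\rs(\vv,\bb)$. It remains to go from $\bb$ to $[\bb,\phi']_\ee$.

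Let $(\bar\vv,\bar\bb)$ be the free solution with data $(\vv,\bb)$ on a short interval $[0,\tau]$. For $u\in C_c^\infty(\omega\times(\tau/2,\tau))$, let $z_u$ solve
\begin{equation}\label{lin}
\p_tz+\bar\vv\cdot\nabla z-\Delta z=|\nabla\bar\bb|^2z+u,\qquad\p_\nu z=0,\qquad z(0)=0 .
\end{equation}
The function $\ee\cdot\bar\bb$ solves \eqref{lin} with $u=0$, so it vanishes.

We claim that the functions $z_u(\tau)$ are dense in $W^{1,4}$. Let $U(t,t')$ be the evolution operator of \eqref{lin}, whose coefficients are smooth on $\overline\Omega\times[\tau/2,\tau]$. For $t<\tau$, the operator $U(\tau,t)$ maps $L^2$ to $W^{1,4}$ by \eqref{sg}. Suppose that a continuous functional $L$ on $W^{1,4}$ annihilates all $z_u(\tau)$. Then $\theta(t)=U(\tau,t)^*L\in L^2$ solves the adjoint equation on $\Omega\times(\tau/2,\tau)$, and
\[
0=L(z_u(\tau))=\iint u\,\theta\,dx\,dt\quad\text{for all }u.
\]
So $\theta$ vanishes on $\omega\times(\tau/2,\tau)$. A solution of a scalar parabolic equation with smooth coefficients that vanishes on $\omega\times I$, with $I$ an open interval, vanishes on $\Omega\times I$ \cite{SS}. Hence $\theta=0$, and $L(\varphi)=\lim_{t\uparrow\tau}L(U(\tau,t)\varphi)=0$ for every $\varphi\in W^{1,4}$. This proves the claim.

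Now fix $u$ and apply the torque $\eps u\,(\ee-(\ee\cdot\dd)\dd)$, which is allowed by Lemma \ref{alg}. As $\eps\to0$, the solution $(\vv_\eps,\dd_\eps)$ with data $(\vv,\bb)$ converges to $(\bar\vv,\bar\bb)$ in $C([0,\tau];E)$. The function $z^\eps=\eps^{-1}\ee\cdot\dd_\eps$ satisfies
\[
\p_tz^\eps+\vv_\eps\cdot\nabla z^\eps-\Delta z^\eps=|\nabla\dd_\eps|^2z^\eps+u\,\big(1-(\ee\cdot\dd_\eps)^2\big),\qquad z^\eps(0)=0 .
\]
By \eqref{sg} and the singular Gronwall lemma, $z^\eps\to z_u$ in $C([0,\tau];W^{1,4})$.

At time $\tau$ we amplify by using \eqref{proj} with $G_{1/\eps}$. In $W^{1,4}$ we have
\[
G_{1/\eps}\dd_\eps(\tau)=\dd_\eps(\tau)+(1-\eps)z^\eps(\tau)\,\ee\longrightarrow\bar\bb(\tau)+z_u(\tau)\,\ee .
\]
Rules (R1) and (R2) therefore give $(\vv,\bb)\to_\tau(\bar\vv(\tau),[\bar\bb(\tau),z_u(\tau)]_\ee)$. By the claim and (R2), we may replace $z_u(\tau)$ by $\phi'$. We conclude by letting $\tau\to0$.
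\end{proof}

Changing the axis several times, we can reset the director completely.

\begin{lemma}\label{reset}
If $\vv\in L^4_\sigma$ and $\dd,\dd'\in\mathcal N$, then $(\vv,\dd)\rs(\vv,\dd')$.
\end{lemma}

\begin{proof}
The velocity stays fixed, and we drop it from the notation. If $\dd=[\bb,\phi]_\ee$, then $\dd\rs[\bb,k]_\ee$ for every constant $k$. Letting $k\to\infty$ gives $\dd\rs\ee$.

Let $(\ee,\ee',\ee'')$ be an orthonormal basis. A map into the open hemisphere centered at $\ee$ has the form
\[
\frac{\ee+\phi_1\ee'+\phi_2\ee''}{\sqrt{1+\phi_1^2+\phi_2^2}}=\Big[\,[\ee,\phi_1]_{\ee'},\ \frac{\phi_2}{\sqrt{1+\phi_1^2}}\Big]_{\ee''}.
\]
So it is reached from the constant $\ee$ by two applications of Lemma \ref{latitude}. In particular, any constant is reached from any other in finitely many steps.

Finally, write $\dd'=[\bb',\phi']_\pp$. The map $[\bb',1]_\pp$ takes values in the open hemisphere centered at $\pp$. Hence $\dd\rs\ee\rs\pp\rs[\bb',1]_\pp\rs\dd'$.
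\end{proof}

By resetting it often we can keep the director frozen, and its stress then moves the fluid.

\begin{lemma}\label{kick}
For all $\vv\in L^4_\sigma$, $\pp\in\Sp$ and $\psi\in C^\infty(\overline\Omega)$,
\[
(\vv,\pp)\rs\big(\vv-P\dv(\nabla\psi\otimes\nabla\psi),\ \pp\big).
\]
\end{lemma}

\begin{proof}
Put $\ww=P\dv(\nabla\psi\otimes\nabla\psi)\in L^4_\sigma$. For large $\lambda$ let
\[
\dd_\lambda=(\cos\lambda\psi,\sin\lambda\psi,0)\in\mathcal N,\qquad\tau=\lambda^{-2}.
\]
Then $\nabla\dd_\lambda\odot\nabla\dd_\lambda=\lambda^2\nabla\psi\otimes\nabla\psi$. Consider the Navier--Stokes equations with this fixed stress:
\[
\mathbf V(t)=e^{-tA}\vv-\lambda^2\int_0^te^{-(t-t')A}\ww\,dt'-\int_0^te^{-(t-t')A}P\dv(\mathbf V\otimes\mathbf V)\,dt' .
\]
For $t\le\tau$, the first two terms are bounded in $L^4$ uniformly in $\lambda$. By \eqref{sg}, for large $\lambda$ the solution exists on $[0,\tau]$ with a uniform bound, and the last term is $O(\tau^{1/8})$. Hence $\mathbf V(\tau)\to\vv-\ww$ as $\lambda\to\infty$.

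We claim that, for each fixed large $\lambda$,
\begin{equation}\label{frozen}
(\vv,\dd_\lambda)\to_\tau(\mathbf V(\tau),\dd_\lambda).
\end{equation}
Divide $[0,\tau]$ into equal intervals of length $h$. On each of them solve the free system, starting from the director $\dd_\lambda$ and from the velocity reached at the end of the previous interval. The first velocity is $\vv$. Call the resulting functions $\vv_h$ and $\dd_h$.

As long as $\|\vv_h\|_4\le1+\sup_t\|\mathbf V\|_4$, each of these solutions exists on its whole interval if $h$ is small. Moreover, by \eqref{sg} and \eqref{mild},
\[
\|\dd_h(t)-\dd_\lambda\|_{W^{1,4}}\le\sup_{0\le t'\le h}\|e^{t'\Delta}\dd_\lambda-\dd_\lambda\|_{W^{1,4}}+C_\lambda h^{1/8}=o(1)\quad(h\to0).
\]
Thus $\vv_h$ solves the same equation as $\mathbf V$, with an error in the stress that is $o(1)$ in $L^\infty(0,\tau;L^2)$. The singular Gronwall lemma gives $\sup_t\|\vv_h-\mathbf V\|_4=o(1)$. In particular the assumed bound on $\vv_h$ persists up to time $\tau$.

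Since $\mathcal N$ is open, $\dd_h(t)\in\mathcal N$ for small $h$. So Lemma \ref{reset} performs each return to $\dd_\lambda$, and (R1) gives $(\vv,\dd_\lambda)\to_\tau(\vv_h(\tau),\dd_\lambda)$. Letting $h\to0$ proves \eqref{frozen}.

By Lemma \ref{reset} and \eqref{frozen}, $(\vv,\pp)\to_\tau(\mathbf V(\tau),\pp)$. We let $\lambda\to\infty$ and use (R2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{globalwall}]
By Lemma \ref{reset}, we may assume that $\dd_0=\dd_1=\pp$ is constant. By (R2) and density, we may assume that $\ww=\vv_1-\vv_0$ is smooth, divergence free and compactly supported in $\Omega$. Extend $\ww$ by zero and put
\[
r_j(x)=c-\int_{-\infty}^{x_j}w_j(x_1,\dots,s,\dots,x_n)\,ds,
\]
where the constant $c$ is so large that every $r_j$ is positive. Then $\ww=-\dv\sum_jr_j\,\ee_j\otimes\ee_j$. For $k>0$, consider the $2n$ smooth functions
\[
k^{-1}\sqrt{r_j}\,\cos(kx_j),\qquad k^{-1}\sqrt{r_j}\,\sin(kx_j),\qquad 1\le j\le n .
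\]
Summing over these functions $\psi$, we obtain
\[
\sum_\psi\nabla\psi\otimes\nabla\psi=\sum_jr_j\,\ee_j\otimes\ee_j+k^{-2}\sum_j\nabla\sqrt{r_j}\otimes\nabla\sqrt{r_j}.
\]
Applying Lemma \ref{kick} to each of them in turn gives $(\vv_0,\pp)\rs(\vv_0+\ww+O(k^{-2}),\pp)$, with the error measured in $L^4$. It remains to let $k\to\infty$.
\end{proof}

\section{Liquid crystal flow under a localized field}

In this section $\Omega=\T^n$, and the relations $\to_\tau$ and $\rs$ refer to fields $\HH=\chi_\omega\HH_0$ only. Rules (R1) and (R2) and Lemma \ref{fast}(b) remain valid.

\begin{prop}\label{globaltorus}
Let $(\vv_0,\dd_0),(\vv_1,\dd_1)\in X$, with $\dd_0$ homotopic to $\dd_1$. Then $(\vv_0,\dd_0)\rs(\vv_1,\dd_1)$.
\end{prop}

We say that two smooth directors are \emph{homotopic within} an open set $O$ if they are joined by a smooth homotopy that is stationary outside a compact subset of $O$. We first show that, inside $\omega$, both unknowns can be modified freely.

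\begin{lemma}\label{inside}
Let $\dd$ and $\dd'$ be smooth and homotopic within $\omega$. For all $\vv\in L^4_\sigma$ and $\ff\in C_c^\infty(\omega;\R^n)$ we have $(\vv,\dd)\rs(\vv+P\ff,\dd')$.
\end{lemma}

\begin{proof}
Every homotopy $\dd^s$ within $\omega$ solves $\p_s\dd^s=\mathbf a\times\dd^s$ with $\mathbf a=\dd^s\times\p_s\dd^s$. So Lemma \ref{fast}(b) carries it out. The velocity changes by $-P\mathbf I$, where
\[
\mathbf I=\int_0^1(\nabla\dd^s)^T\p_s\dd^s\,ds\in C_c^\infty(\omega;\R^n).
\]
Reversing the homotopy changes the sign of $\mathbf I$.

Since $\mathbf I$ can be absorbed into $\ff$, it suffices to treat the case $\dd'=\dd$. By a partition of unity, we may assume that $\ff$ is supported in a ball $B$ whose double lies in $\omega$ and is mapped by $\dd$ into an open hemisphere. A first homotopy within $\omega$ makes $\dd$ equal to a constant $\ee$ on $B$.

Next we run the loop $\ee\cos Y+\ee'\sin Y$ in $B$, where $\ee'\perp\ee$ is a unit vector and $Y$ is given by Lemma \ref{loop}. For this loop $(\nabla\dd^s)^T\p_s\dd^s=\p_sY\,\nabla Y$, so it adds $P\ff$ to the velocity. Finally we reverse the first homotopy, which cancels its impulse.
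\end{proof}

A sequence of such impulses imitates a force.

\begin{lemma}\label{force}
Let $\ff(x,t)$ be smooth and vanish for $x$ outside a compact subset of $\omega$. Let $\xi(t)$, $0\le t\le\tau$, be a smooth solution of the free system with $\ff$ added to the right-hand side of the velocity equation. Then $\xi(0)\to_\tau\xi(\tau)$.
\end{lemma}

\begin{proof}
Let $t_k=kh$, where $\tau/h$ is an integer. Starting from $\xi(0)$, follow the free system on each interval $[t_{k-1},t_k)$. At time $t_k$, add $P\int_{t_{k-1}}^{t_k}\ff\,dt'$ to the velocity. The resulting function $\xi_h$ satisfies the same Duhamel formula as $\xi$, except that
\[
\int_0^te^{-(t-t')A}P\ff\,dt'\quad\text{is replaced by}\quad\sum_{t_k\le t}e^{-(t-t_k)A}P\int_{t_{k-1}}^{t_k}\ff\,dt' .
\]
On the torus $AP\ff$ is smooth, so these two terms differ by $O(h)$ in $L^4$, uniformly in $t$. By \eqref{sg} and the singular Gronwall lemma, for small $h$ the function $\xi_h$ is defined up to time $\tau$ and $\|\xi_h-\xi\|_E=O(h)$. Lemma \ref{inside} performs each jump, so $\xi(0)\to_\tau\xi_h(\tau)$. We let $h\to0$.
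\end{proof}

Let $\mathcal G$ be the set of time-one maps of the vector fields $P\FF(\cdot,s)$, where $\FF\in C_c^\infty(\omega\times(0,1);\R^n)$. Concatenation and time reversal show that $\mathcal G$ is a group of diffeomorphisms. For a diffeomorphism $\Phi$ we write
\[
\Phi_*\vv=\big((\nabla\Phi)^{-T}\vv\big)\circ\Phi^{-1}.
\]
This is the push-forward of $\vv$ as a one-form, and it sends gradients to gradients.

\begin{lemma}\label{transport}
If $(\vv_0,\dd_0)\in X$ is smooth and $\Phi\in\mathcal G$, then
\[
(\vv_0,\dd_0)\rs(P\Phi_*\vv_0,\ \dd_0\circ\Phi^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow of $\uu=P\FF$, with $\Phi_1=\Phi$. The matrix
\[
J=\nabla\uu-(\nabla\uu)^T=\nabla\FF-(\nabla\FF)^T
\]
is supported in $\omega$, and $\uu\cdot\nabla\uu=J\uu+\nabla|\uu|^2/2$. Put $\WW=P(\Phi_s)_*\vv_0$ and $\mathbf D=\dd_0\circ\Phi_s^{-1}$. The field $\p_s\WW+\uu\cdot\nabla\WW+(\nabla\uu)^T\WW$ is a gradient. Hence, for some $q$,
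\begin{equation}\label{limit}
\p_s\WW+\uu\cdot\nabla\WW+\WW\cdot\nabla\uu+\nabla q=J\WW,\qquad\p_s\mathbf D+\uu\cdot\nabla\mathbf D=0 .
\end{equation}

With $s=t/\delta$, apply on $[0,\delta]$ the force
\[
\ff=\delta^{-2}(\p_s\FF+J\uu)+\delta^{-1}(J\WW-\Delta\FF),
\]
which is smooth and compactly supported in $\omega$. Write the velocity as $\delta^{-1}\uu+\ww$. In the time variable $s$, the forced system becomes
\begin{align*}
\p_s\ww+\uu\cdot\nabla\ww+\ww\cdot\nabla\uu+\nabla q'&=J\WW+\delta\big(\Delta\ww-\dv(\ww\otimes\ww+\nabla\dd\odot\nabla\dd)\big),\\
\p_s\dd+\uu\cdot\nabla\dd&=\delta\big(\Delta\dd+|\nabla\dd|^2\dd-\ww\cdot\nabla\dd\big),
\end{align*}
with $\dv\ww=0$ and data $(\vv_0,\dd_0)$.

Let $\mathcal E=\|\ww\|_{H^3}^2+\|\dd\|_{H^4}^2$. In the energy estimate, the terms containing $\uu$ or $J$ contribute at most $C(1+\mathcal E)$, because $\dv\uu=0$. For the nonlinear terms we integrate by parts once and use that $H^3$ is an algebra. They contribute at most
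\[
C\delta\|\nabla\ww\|_{H^3}\,\mathcal E+C\delta\|\dd\|_{H^5}(\mathcal E+\mathcal E^{3/2}).
\]
The dissipation absorbs the highest derivatives, and we get
\[
\mathcal E'\le C(1+\mathcal E)+C\delta(1+\mathcal E)^3 .
\]
So, for small $\delta$, a smooth solution exists for $0\le s\le1$, with $\mathcal E$ bounded independently of $\delta$.

The terms carrying the factor $\delta$ are then $O(\delta)$ in $L^2$. Subtracting \eqref{limit}, an $L^2$ estimate gives $\|\ww-\WW\|_2+\|\dd-\mathbf D\|_2=O(\delta)$. By interpolation the convergence holds in $H^1\times H^2$, and hence in $E$. Since $\uu$ vanishes at $s=0$ and $s=1$, the result follows from Lemma \ref{force} and (R2).
\end{proof}

\begin{lemma}\label{orbit}
The group $\mathcal G$ acts transitively on $\T^n$.
\end{lemma}

\begin{proof}
Fix $x\in\T^n$. We claim that the vectors $(P\ff)(x)$, $\ff\in C_c^\infty(\omega;\R^n)$, span $\R^n$. Suppose that $\mathbf c$ is orthogonal to all of them. Then the distribution $P(\mathbf c\,\delta_x)$ vanishes on $\omega$, where $\delta_x$ is the Dirac mass.

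Away from $x$ this distribution equals $-\nabla(\mathbf c\cdot\nabla\Gamma)$, where $\Delta\Gamma=\delta_x-|\T^n|^{-1}$. So it is harmonic on the connected set $\T^n\setminus\{x\}$, and by analyticity it vanishes there. Thus $\mathbf c\cdot\nabla\Gamma$ is constant away from $x$. But this function is unbounded near $x$ unless $\mathbf c=0$, which proves the claim.

The flows of the autonomous fields $P\ff$ belong to $\mathcal G$, by a change of time. The claim and the inverse function theorem show that every orbit of $\mathcal G$ is open. Since $\T^n$ is connected, there is only one orbit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{globaltorus}]
The free flow makes the initial state smooth in arbitrarily short time. Smooth states are dense in $X$, and homotopy classes are open. So we may assume that both states are smooth.

Let $\Phi\in\mathcal G$ and $O=\Phi^{-1}(\omega)$. Let $(\vv,\dd)$ be a smooth state, let $\dd'$ be homotopic to $\dd$ within $O$, and let $\ff\in C_c^\infty(O;\R^n)$. We use Lemma \ref{transport}, then Lemma \ref{inside}, and then Lemma \ref{transport} for $\Phi^{-1}$:
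\begin{equation}\label{conj}
(\vv,\dd)\rs(P\Phi_*\vv,\dd\circ\Phi^{-1})\rs\big(P\Phi_*(\vv+\ff),\dd'\circ\Phi^{-1}\big)\rs(\vv+P\ff,\dd').
\end{equation}
In the last step we used that $P(\Phi^{-1})_*P\Phi_*=P$.

By Lemma \ref{orbit}, finitely many such sets $O_1,\dots,O_N$ cover $\T^n$. Let $\chi_j\in C_c^\infty(O_j)$ be a partition of unity, and let $\mathbf h(x,s)$ be a smooth homotopy from $\dd_0$ to $\dd_1$. Put
\[
\dd^{(0)}=\dd_0,\qquad\dd^{(j)}(x)=\mathbf h\big(x,\chi_1(x)+\dots+\chi_j(x)\big).
\]
Then $\dd^{(j)}$ is homotopic to $\dd^{(j-1)}$ within $O_j$, and $\dd^{(N)}=\dd_1$. Applying \eqref{conj} for $j=1,\dots,N$, with $\ff=\chi_j(\vv_1-\vv_0)$, leads from $(\vv_0,\dd_0)$ to $(\vv_1,\dd_1)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The conditions in Theorem \ref{thm2} are necessary. Indeed, a solution defines a continuous curve in $C(\T^n;\Sp)$, and uniformly close maps into $\Sp$ are homotopic.

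We prove the remaining assertions together. Let $\mathcal C\subset X$ be the set of states whose director belongs to $\mathcal N$ in the case of Theorem \ref{thm1}, or is homotopic to $\dd_0$ in the case of Theorem \ref{thm2}. This set is open. By Propositions \ref{globalwall} and \ref{globaltorus}, any two of its elements are related by $\rs$, with the fields allowed in the respective theorem.

For (i), the hypotheses give $(0,\pp)\in\mathcal C$. Let $\eps_0$ be given by Proposition \ref{local} for the time $T/2$. We first steer $(\vv_0,\dd_0)$ to within $\eps_0$ of $(0,\pp)$ in a time at most $T/2$. Proposition \ref{local} then brings the state exactly to $(0,\pp)$, and we set $\HH=0$ for the remaining time. The resulting field is a finite concatenation of bounded admissible fields, so it has the required form.

For (ii), it only remains to arrange that the final time is exactly $T$. Let $\mathcal U\subset\mathcal C$ be any neighborhood of $(\vv_1,\dd_1)$. By continuous dependence, there are $t_0>0$ and a smaller neighborhood $\mathcal U'$ such that free solutions starting in $\mathcal U'$ exist and stay in $\mathcal U$ on $[0,t_0]$. Steer the state into $\mathcal U'$ in a time less than $T$. If at most $t_0$ units of time remain, let it evolve freely until time $T$. Otherwise let it evolve freely for the time $t_0$, steer it back into $\mathcal U'$ using less than the remaining time, and repeat. This procedure stops after at most $1+T/t_0$ rounds, with the state at time $T$ in $\mathcal U$.

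The last assertion of Theorem \ref{thm2} follows from (ii) with $(\vv_1,\dd_1)=(\vv_0,\dd_0)$. \qed

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing, \emph{Comm. Math. Phys.} 265 (2006).

\bibitem{BM} N. Burq and I. Moyano, Propagation of smallness and control for heat equations, \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{CRW} C. Cavaterra, E. Rocca and H. Wu, Optimal boundary control of a simplified Ericksen--Leslie system for nematic liquid crystal flows in 2D, \emph{Arch. Ration. Mech. Anal.} 224 (2017).

\bibitem{CSL} F. W. Chaves-Silva and G. Lebeau, Spectral inequality and optimal cost of controllability for the Stokes system, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016).

\bibitem{Co} J.-M. Coron, On the controllability of 2-D incompressible perfect fluids, \emph{J. Math. Pures Appl.} 75 (1996).

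\bibitem{CF} J.-M. Coron and A. Fursikov, Global exact controllability of the 2D Navier--Stokes equations on a manifold without boundary, \emph{Russian J. Math. Phys.} 4 (1996).

\bibitem{CMS} J.-M. Coron, F. Marbach and F. Sueur, Small-time global exact controllability of the Navier--Stokes equation with Navier slip-with-friction boundary conditions, \emph{J. Eur. Math. Soc.} 22 (2020).

\bibitem{CMSZ} J.-M. Coron, F. Marbach, F. Sueur and P. Zhang, Controllability of the Navier--Stokes equation in a rectangle with a little help of a distributed phantom force, \emph{Ann. PDE} 5 (2019).

\bibitem{CX} J.-M. Coron and S. Xiang, Global controllability to harmonic maps of the heat flow from a circle to a sphere, \emph{J. Math. Pures Appl.} (2025); arXiv:2402.08990.

\bibitem{FI} A. Fursikov and O. Imanuvilov, Exact controllability of the Navier--Stokes and Boussinesq equations, \emph{Russian Math. Surveys} 54 (1999).

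\bibitem{Gi} Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, \emph{Math. Z.} 178 (1981).

\bibitem{HLLW} T. Huang, F. Lin, C. Liu and C. Wang, Finite time singularity of the nematic liquid crystal flows in dimension three, \emph{Arch. Ration. Mech. Anal.} 221 (2016).

\bibitem{JT} C. Jiao and H. M. Tai, Local exact controllability of Landau--Lifshitz--Gilbert equation, arXiv:2606.18980.

\bibitem{Kh} A. Khapalov, \emph{Controllability of Partial Differential Equations Governed by Multiplicative Controls}, Lecture Notes in Math. 1995, Springer, 2010.

\bibitem{LLWWZ} C.-C. Lai, F. Lin, C. Wang, J. Wei and Y. Zhou, Finite time blowup for the nematic liquid crystal flow in dimension two, \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{La} R. Lasarzik, Approximation and optimal control of dissipative solutions to the Ericksen--Leslie system, arXiv:2001.01509.

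\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995).

\bibitem{LLW} F. Lin, J. Lin and C. Wang, Liquid crystal flows in two dimensions, \emph{Arch. Ration. Mech. Anal.} 197 (2010).

\bibitem{LWZZ} Q. Liu, C. Wang, X. Zhang and J. Zhou, On optimal boundary control of Ericksen--Leslie system in dimension two, \emph{Calc. Var. Partial Differential Equations} 59 (2020).

\bibitem{Liu} Y. Liu, Control of harmonic map heat flow with an external field, arXiv:1809.01447.

\bibitem{LTT} Y. Liu, T. Takahashi and M. Tucsnak, Single input controllability of a simplified fluid-structure interaction model, \emph{ESAIM Control Optim. Calc. Var.} 19 (2013).

\bibitem{Ma} F. Marbach, Time-iteration methods for controllability, arXiv:2602.19272.

\bibitem{Na} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).

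\bibitem{NR} V. Nersesyan and M. Rissel, Global controllability of Boussinesq flows by using only a temperature control, \emph{Arch. Ration. Mech. Anal.} (2025).

\bibitem{SS} J.-C. Saut and B. Scheurer, Unique continuation for some evolution equations, \emph{J. Differential Equations} 66 (1987).

\bibitem{Se} R. Seeley, Interpolation in $L^p$ with boundary conditions, \emph{Studia Math.} 44 (1972).

\bibitem{Xi} S. Xiang, Controlled harmonic map heat flow and blow-up from the disk to the sphere, arXiv:2609.10129.

\end{thebibliography}

\end{document}
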